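# The final size of a rumour on a network

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a homogeneously mixing population, a Daley–Kendall or Maki–Thompson rumour reaches a fraction $z_*=0.7968\ldots$ of the individuals. We solve the corresponding problem on random networks with given degrees, starting from one spreader and assuming only that the mean degree is finite. We determine the threshold, the limiting trajectory and the final size. The threshold vanishes exactly when the degree has an infinite moment of order $3/2$. This disproves the conjectured absence of a threshold on scale-free networks with exponent in $(5/2,3]$. We also prove that $z_*$ is extremal: every degree distribution gives a strictly smaller final size, and no sequence of graphs with diverging minimum degree gives a larger one.

## 1. Introduction

### 1.1 The model

Each vertex of a finite multigraph is an *ignorant*, a *spreader* or a *stifler*. Spreaders and stiflers are called *informed*. Fix $\delta\in(0,1]$, $\gamma>0$, $\mu\ge0$ and $\alpha\in[0,\gamma]$.

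- Along each edge from a spreader to an ignorant, the rumour is told at rate $1$. The ignorant becomes a spreader with probability $\delta$, and a stifler otherwise.
- Each edge from a spreader to a stifler stifles the spreader at rate $\gamma$.
- Each edge between two spreaders stifles both at rate $\alpha$, and each one alone at rate $\gamma-\alpha$. By convention, a loop stifles a spreader at rate $2\gamma$.
- Each spreader becomes a stifler spontaneously at rate $\mu$.

A spreader has *type* $(k,i)$ if it has degree $k$ and $i$ edges to ignorants. It then tells at rate $i$ and is stifled at rate $\gamma(k-i)+\mu$. Initially one vertex is a spreader and the other $n-1$ are ignorant. Let $Z_n$ be the number of vertices ever informed.

The *classical* parameters are $\delta=\gamma=1$, $\mu=0$. Then $\alpha=1$ gives the Daley–Kendall model [5] and $\alpha=0$ the Maki–Thompson model [16]. On the complete graph with $\mu=0$, we obtain the models of Lebensztayn, Machado and Rodríguez [14] for which, in their notation, $\theta_1+\theta_2=\gamma$. The case $\delta=1$, $\alpha=0$ is the network model of [17, 18].

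### 1.2 Previous results

On the complete graph with classical parameters, $Z_n/n\to z_*$ in probability, where $z_*=0.79681\ldots$ is the positive root of $1-z=e^{-2z}$ [20, 23]. Gaussian fluctuations [14, 20, 26] and, for Maki–Thompson, large and moderate deviations [13, 25] are also known.

Much less is known on networks. Junior, Rodriguez and Speroto [12] found the survival criterion for the Maki–Thompson model on Galton–Watson trees; see also [21]. There is a transition between logarithmic and polynomial final size on a small-world graph [1], and there are extinction and survival criteria on infinite graphs of bounded degree [2]. Message-passing equations [15] and hydrodynamic limits [4, 7] describe such systems on sparse graphs over bounded time intervals. They do not determine the size of an outbreak started by one individual.

To my knowledge, that size has been studied on sparse random graphs only by simulation and mean-field approximation [17, 18, 19]. On this basis Nekovee, Moreno, Bianconi and Marsili [18] predicted that the threshold is independent of stifling and is governed by the second moment of the degree. They conjectured that there is no threshold on scale-free networks [18, §5.1].

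The main obstacle is that the process is not monotone. Informing a vertex earlier can stifle its neighbours earlier, so the percolation representation of SIR epidemics is unavailable.

### 1.3 Results

The configuration model gives vertex $v$ a number $d_v$ of half-edges and pairs all half-edges uniformly at random. We assume only that
$$
\frac{\#\{v:d_v=k\}}n\to p_k,\qquad \frac1n\sum_v d_v\to m:=\sum_k kp_k\in(0,\infty). \tag{1}
$$
The initial spreader is chosen uniformly. Put
$$
G(x)=\sum_kp_kx^k,\qquad g(x)=G'(x)/m,\qquad \beta=1+\gamma+\mu,
$$
$$
R_0=\frac\delta m\sum_{k\ge2}kp_k\sum_{r=1}^{k-1}\prod_{l=1}^r\frac{k-l}{k-l+\gamma l+\mu}\in[0,\infty]. \tag{2}
$$
For the Maki–Thompson model, $R_0$ is the mean offspring number of [12] on the local limit of the graph.

**Definition.** A *wave* is a nonconstant, nonincreasing, locally absolutely continuous function $\theta:\mathbb R\to(0,1]$ with $\theta(-\infty)=1$ and $\varphi:=g\circ\theta\le\theta$, such that $w=-\theta'$ satisfies, for almost every $t$,
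$$
w(t)=\delta\int_{-\infty}^t w(s)\,e^{-\beta(t-s)}g'(H(s,t))\,ds, \tag{3}
$$
where
$$
H(s,t)=\theta(s)e^{-\gamma(t-s)}+\gamma\int_s^t\varphi(r)e^{-(r-s)}e^{-\gamma(t-r)}\,dr.
$$

**Theorem 1.** *A wave exists if and only if $R_0>1$. It is unique up to translation of time, and $\theta_\infty:=\theta(\infty)\ge1-\delta/\beta$. Set $z=1-G(\theta_\infty)$ if $R_0>1$, and $z=0$ otherwise. Then $z$ is nondecreasing in $\delta$ and nonincreasing in $\gamma$ and $\mu$.*

Let $\mathbb T$ be the Galton–Watson tree whose root has degree law $(p_k)$ and whose other vertices have degree law $(kp_k/m)$. Let $\pi$ be the probability that the jump chain of the rumour, started at the root of $\mathbb T$, never terminates. Let $S(t)$ be the number of ignorants at time $t$. All processes are extended to negative times by their initial values.

**Theorem 2 (law of large numbers).** *Assume (1). If $R_0\le1$, then $Z_n/n\to0$ in probability. If $R_0>1$, then $\pi>0$ and*
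$$
Z_n/n\ \xrightarrow{\ d\ }\ z\cdot\mathrm{Bernoulli}(\pi).
$$
*In that case there are random times $\sigma_n$ such that, conditionally on $Z_n>zn/2$,*
$$
\sup_{t\in\mathbb R}\big|S(\sigma_n+t)/n-G(\theta(t))\big|\to0\quad\text{in probability}.
$$
*If $\sum_vd_v^2=O(n)$, the same holds for a uniform simple graph with these degrees. In particular it holds for random regular graphs, and for $G(n,m/n)$ with Poisson $(p_k)$.*

Neither $R_0$ nor the wave depends on $\alpha$. So Daley–Kendall and Maki–Thompson outbreaks have the same limiting size for every degree distribution.

For example, on the random $d$-regular graph with classical parameters, $R_0=8/9$ for $d=3$ and $R_0=39/32$ for $d=4$. For $d\ge4$, the fraction never informed in an outbreak is $\theta_\infty^d$, where
$$
\theta'(t)=(d-1)\int_{-\infty}^t\theta'(s)e^{-d(t-s)}\Big(\theta(s)+\int_s^t\theta(r)^{d-1}dr\Big)^{d-2}ds .
$$

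**Corollary 3 (the exponent 5/2).** *Replace the telling rate $1$ by $\lambda>0$. If $\sum k^{3/2}p_k=\infty$, then for every $\lambda>0$ the rumour reaches a positive fraction of the vertices with positive limiting probability. If $\sum k^{3/2}p_k<\infty$, then $Z_n/n\to0$ in probability for all small $\lambda$, even when $\mu=0$.*

For $p_k\asymp k^{-\tau}$, the conjecture of [18] is therefore true when $2<\tau\le5/2$ and false when $5/2<\tau\le3$. The latter range includes the value $\tau=3$ studied there.

**Theorem 4 (the Daley–Kendall constant is extremal).** *Take the classical parameters and any $\alpha$.*

*(a) For every degree distribution with finite positive mean, $z<z_*$. For regular and for Poisson degrees, $z\to z_*$ as $m\to\infty$.*

*(b) For any sequence of simple graphs on $n$ vertices with minimum degree tending to infinity, any initial spreaders and any $\varepsilon>0$, we have $\mathbb P(Z_n>(z_*+\varepsilon)n)\to0$.*

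Part (b) assumes no regularity, randomness or expansion.

The main new idea is a hidden monotonicity. When the speed $-\theta'$ is viewed as a function of the level $\theta$, equation (3) becomes a fixed-point equation for an order-preserving map, while its integrated form reverses the order. Together these facts give uniqueness without linearizing at $\theta=1$, which is why heavy tails cause no difficulty.

Some tools come from epidemic theory. The variable $\theta$ is that of Volz [24], the exploration in §3 is of the kind used in [6], and §7 uses Sellke's thresholds [22]. The SIR counterpart of Theorem 2 is in [11].

I do not treat fluctuations, or the models of [14] with $\theta_1+\theta_2\ne\gamma$. I also leave open whether Theorem 4(b) holds without the degree assumption.

## 2. The wave equation

### 2.1 Reproduction numbers

For a random time $T\in[0,\infty]$ and $u\ge0$,
$$
\mathbb E e^{-\gamma(u-T)^+}=e^{-\gamma u}+\gamma\int_0^u\mathbb P(T>r)e^{-\gamma(u-r)}dr. \tag{4}
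$$
Let $\xi$ be exponential with rate $1$, and put $h(u)=\mathbb Ee^{-\gamma(u-\xi)^+}$.

Let $M_k(i)$ be the mean number of tellings by a spreader of type $(k,i)$ whose ignorant neighbours are distinct and are told by nobody else. Then $M_k(0)=0$, and conditioning on the first event gives
$$
i\big(M_k(i-1)-M_k(i)\big)-\big(\gamma(k-i)+\mu\big)M_k(i)=-i. \tag{5}
$$
By induction, $M_k(i)$ is nondecreasing in $i$ and at most $i$, and $M_k(k-1)$ is the inner sum in (2). Conditioning instead on the time at which a given edge is used gives
$$
M_k(i)=\int_0^\infty i\,e^{-u}h(u)^{i-1}e^{-(\gamma(k-i)+\mu)u}\,du. \tag{6}
$$
For $x\in[0,1]$ define
$$
H^x(u)=xe^{-\gamma u}+g(x)\big(h(u)-e^{-\gamma u}\big),\qquad R(x)=\delta\int_0^\infty e^{-\beta u}g'(H^x(u))\,du .
$$
By (6), $R(1)=R_0$. The quantity $H^x(u)$ is strictly increasing in $x$ and at most $\max(x,g(x))$. Hence $R$ is nondecreasing, and it is finite and continuous on $[0,1)$. If $g$ is affine then $R\le1/\beta<1$. Otherwise $R$ is strictly increasing. In both cases,
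$$
R_0\le1\quad\Longrightarrow\quad R(x)<1\ \text{ for all }x<1. \tag{7}
$$

### 2.2 First properties of waves

Let $\theta$ be a wave, and define $w(t)$ at every $t$ by the right side of (3). Since $\theta$ is nonconstant, $g'\not\equiv0$, and so $g'>0$ on $(0,1]$. Since $\varphi\le\theta$, we have $0<H(s,t)\le\theta(s)$. Therefore $w\le1$, and $w(t)>0$ whenever $\theta(t)<1$. In particular, $\theta(t)>\theta_\infty$ for all $t$.

Integrating (3) gives
$$
1-\theta_\infty\le\frac\delta\beta\int w(s)g'(\theta(s))\,ds\le\frac\delta\beta .
$$
By monotonicity of $\theta$,
$$
H^{\theta_\infty}(t-s)\le H(s,t)\le H^{\theta(s)}(t-s).
$$
The upper bound gives $\int w\le\int w\,R(\theta)$. By (7), there is no wave when $R_0\le1$.

Now integrate (3) over $t>t_0$, where $\theta(t_0)<1$. The contribution of $s<t_0$ is positive, so the lower bound gives $\int_{t_0}^\infty w>R(\theta_\infty)\int_{t_0}^\infty w$. Thus
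$$
R(\theta_\infty)<1. \tag{8}
$$

### 2.3 Uniqueness and comparison

The *speed* of a wave is the function $v:(\theta_\infty,1)\to(0,1]$ defined by $v(\theta(t))=w(t)$.

Fix an interval $(b,1)$ on which $g(y)\le y$. For any measurable $v:(b,1)\to(0,1]$ with $1/v$ locally integrable, put
$$
\tau_v(y,x)=\int_x^y\frac{dr}{v(r)}\qquad(b<x\le y<1),
$$
and put $\tau_v(y,x)=\infty$ for $x\le b$. For the speed of a wave and $x>b$, this is the time taken to descend from $y$ to $x$.

Let $\zeta_y\in[0,y]$ be independent of $\xi$, with $\mathbb P(\zeta_y<x)=g(x)/y$ for $0<x\le y$. Define
$$
H_v(y;u)=y\,\mathbb E\exp\Big(-\gamma\big(u-\min\{\xi,\tau_v(y,\zeta_y)\}\big)^+\Big),
$$
$$
(\mathcal Tv)(x)=\delta\int_x^1e^{-\beta\tau_v(y,x)}\,g'\big(H_v(y;\tau_v(y,x))\big)\,dy .
$$
If $v$ is the speed of a wave and $b<\theta(t)\le\theta(s)<1$, then (4) gives $H_v(\theta(s);t-s)=H(s,t)$. Hence (3) says that $v=\mathcal Tv$.

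**Step 1: $\mathcal T$ preserves order.** We have
$$
\big(\tau_v(y,x)-\min\{\xi,\tau_v(y,\zeta_y)\}\big)^+=\max\{\tau_v(y,x)-\xi,\ \tau_v(\zeta_y\vee x,x)\}.
$$
Both this quantity and $\tau_v(y,x)$ are nonincreasing in $v$. Since $g'$ is nondecreasing, $v\le\tilde v$ implies $\mathcal Tv\le\mathcal T\tilde v$. Also, the integrand defining $\mathcal Tv$ is at most $g'(y)$, so $\mathcal Tv\le1$.

Suppose $\mathcal T$ has a fixed point. The iterates $\mathcal T^j1$ decrease and dominate every fixed point. By monotone and dominated convergence, their limit $v^*$ is a fixed point, and it is the largest one.

**Step 2: ordered fixed points coincide.** Let $v=\mathcal Tv$. Divide this equation by $v(x)$, integrate over $x\in(x_0,1)$, and substitute $u=\tau_v(y,x)$. By Tonelli's theorem,
$$
1-x_0=\delta\int_{x_0}^1\int_0^{\tau_v(y,x_0)}e^{-\beta u}g'(H_v(y;u))\,du\,dy. \tag{9}
$$
The same identity holds for $v^*$. Since $v\le v^*$, we have $\tau_v\ge\tau_{v^*}$. At each *fixed* $u$, it follows that $H_v(y;u)\ge H_{v^*}(y;u)$.

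The integrands in (9) are positive. The two identities therefore force $\tau_v(y,x_0)=\tau_{v^*}(y,x_0)$ for almost every $y>x_0$. As $x_0$ is arbitrary, $v=v^*$ almost everywhere, and then everywhere on applying $\mathcal T$.

**Step 3: conclusion.** Take two waves, and let $b$ be the larger of their limits at $+\infty$. Their speeds agree on $(b,1)$. One wave needs infinite time to descend from a given level to $b$, so the other does too. Their limits are therefore equal, and the waves are translates of each other.

Increasing $\delta$, or decreasing $\gamma$ or $\mu$, does not decrease $R_0$ or $\mathcal T$. It therefore does not decrease the speed $\lim_j\mathcal T^j1$ on the common range of the two waves. The faster wave reaches in finite time every level that the slower one reaches, so its limit is no larger.

This proves Theorem 1 except for existence when $R_0>1$, which is obtained in §5.

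## 3. Exploring the graph

Assumption (1) makes the degrees uniformly integrable. In particular, $\max_v d_v=o(n)$ and $\sum_vd_v^2=o(n^2)$.

Reveal an edge as soon as both its ends are informed. The unrevealed half-edges at informed vertices are called *boundary* half-edges; all of them lead to ignorants. We use the following notation at time $t$.

- $I$ is the number of tellings so far, and $k_j$ is the degree of the $j$th vertex told.
- $S_k$ is the number of ignorants of degree $k$, and $X=\sum_kkS_k$.
- $W\le X$ is twice the number of edges with both ends ignorant.
- $Y_{k,i}$ is the number of spreaders of type $(k,i)$.
- $A=\sum_{k,i}iY_{k,i}$ is the total telling rate.

Write $X_j,W_j$ for the values of $X,W$ after $j$ tellings. Define $\theta_n(t)\in[0,1]$ by $\sum_v\theta_n(t)^{d_v}=S(t)$.

If a telling is identified by its boundary half-edge, all rates are determined by the revealed information. Given the history, the pairing is therefore uniform among the compatible pairings.

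Consequently, at a telling, the partner half-edge is uniform among the $X$ ignorant half-edges. The partners of the other boundary half-edges form a uniform sample without replacement from the remaining $X-1$, and the rest are paired uniformly. One of these other boundary half-edges is *hit* if its partner belongs to the newly informed vertex. If that vertex has degree $k$, each is hit with probability $(k-1)/(X-1)$. Put
$$
\Gamma(t)=\sum_{j\le I(t)}\frac{k_j-1}{X_{j-1}-1}.
$$

**Lemma 5.** *Uniformly in time, for each $k$,*
$$
S_k/n=p_k\theta_n^k+o_P(1),\qquad X/n=m\theta_ng(\theta_n)+o_P(1).
$$
*For each $b>0$, uniformly over the times at which $\theta_n\ge b$,*
$$
W/n=m\,g(\theta_n)^2+o_P(1),\qquad \Gamma=-\log g(\theta_n)+o_P(1).
$$
*For each $a<1$, the supremum of $n^{-1}\sum_{k>K}k^2S_k$ over the times at which $\theta_n\le a$ tends to $0$ in probability as $n\to\infty$ and then $K\to\infty$.*

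*Proof.* Vertices are told in size-biased order. Continue this order after the rumour stops. It can be generated by independent labels $U_v$ with $\mathbb P(U_v\le x)=x^{d_v}$, listed in decreasing order.

By the Glivenko–Cantelli theorem, the number of vertices of degree $k$ with label at most $x$ is $np_kx^k+o_P(n)$, uniformly in $x$. Uniform integrability and the continuity of $G^{-1}$ give the first two estimates. The last assertion follows because, for $a<a'<1$,
$$
\mathbb E\sum_{v:d_v>K}d_v^2\mathbf 1\{U_v\le a'\}\le n\sup_{k>K}k^2(a')^k.
$$

For the other estimates, stop when $X$ first falls below $mbg(b)n/2$. With high probability this does not happen while $\theta_n\ge b$. A Riemann sum gives
$$
\sum_{j\le I}\frac1{X_{j-1}}=\int_{\theta_n}^1\frac{G'(x)}{xG'(x)}\,dx+o_P(1)=-\log\theta_n+o_P(1). \tag{10}
$$
Since $\sum k_j^2=o(n^2)$, we also have
$$
\sum_{j\le I}\frac{k_j}{X_{j-1}}=-\log\frac X{X_0}+o(1)=-\log\big(\theta_ng(\theta_n)\big)+o_P(1).
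$$
Subtracting (10) gives the estimate for $\Gamma$.

Given the past and $k_{j+1}$, an edge between ignorants occupies a uniform pair among $X_j-1$ half-edges. It remains an edge between ignorants if both lie among the $X_{j+1}$ half-edges outside the new vertex. Thus
$$
\mathbb E[W_{j+1}\mid\text{past},k_{j+1}]=W_j\frac{X_{j+1}(X_{j+1}-1)}{(X_j-1)(X_j-2)} .
$$
It follows that
$$
\frac{nW_j}{X_j(X_j-1)}\prod_{l<j}\Big(1-\frac2{X_l}\Big)
$$
is a martingale, with initial value $1/m+o(1)$. Since $|W_{j+1}-W_j|\le2k_{j+1}$, its increment has variance $O(k_{j+1}^2/n^2)$ given the past and $k_{j+1}$. By Doob's inequality it stays within $o_P(1)$ of $1/m$. By (10), the product is $\theta_n^2+o_P(1)$, and the estimate for $W$ follows. ∎

## 4. The end and the beginning of an outbreak

Let $\Phi=\sum_{k,i}M_k(i)Y_{k,i}$, so that $0\le\Phi\le A$. It changes in three ways.

1. A spreader tells or is stifled. By (5), this contributes drift $-i$ for each spreader of type $(k,i)$, whatever the value of $\alpha$.
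2. Boundary half-edges are hit. This can only decrease $\Phi$.
3. A new spreader is created.

**Lemma 6 (no resurgence).** *Let $0<b<b'\le a<1$ with $R(a)<1$. For any stopping times $\sigma=\sigma(n)$ and any $\eta>0$,*
$$
\mathbb P\big(\sigma<\infty,\ b'\le\theta_n(\sigma)\le a,\ A(\sigma)\le\eta n,\ \theta_n(\infty)<b\big)\le\frac{\eta}{(1-R(b'))(G(b')-G(b))}+o(1).
$$

*Proof.* Let $r_n$ be the mean contribution to $\Phi$ of a vertex told from the current state. That vertex has degree $k$ with probability $kS_k/X$. For fixed $k$, its number of edges to ignorants has a law within $O(1/X)$ of $\mathrm{Bin}(k-1,W/X)$. By (6), we have the algebraic identity
$$
\frac{kp_kx^{k-1}}{m\,g(x)}\,\mathbb E\,M_k\big(\mathrm{Bin}(k-1,g(x)/x)\big)=\frac{k(k-1)p_k}m\int_0^\infty e^{-\beta u}H^x(u)^{k-2}du .
$$
Lemma 5, including its tail estimate, now gives $r_n=R(\theta_n)+o_P(1)$ uniformly while $b\le\theta_n\le a$. Choose $\varepsilon_n\to0$ so that this error is at most $\varepsilon_n$ with high probability.

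Start at $\sigma$, on the event that the stated conditions at $\sigma$ hold. Stop when $\theta_n<b$ or the error exceeds $\varepsilon_n$. For large $n$,
$$
\Phi(t)+\sum_{\text{tellings at }s\in(\sigma,t]}\big(1-r_n(s-)\big)
$$
is a nonnegative supermartingale with initial value at most $\eta n$. If it is stopped because $\theta_n<b$, then the sum is at least $n(1-R(b'))(G(b')-G(b))-o(n)$. Markov's inequality finishes the proof. ∎

**Lemma 7 (take-off).** *Suppose $R_0>1$. Then $\pi>0$. Moreover, there are $\varepsilon,c,C>0$ such that, for all large $n$ and all $K\ge1$, with probability at least $1-Ce^{-cK}$,*
$$
A(t)\ge cI(t)\quad\text{whenever }K\le I(t)\le\varepsilon n .
$$

*Proof.* Choose $\Delta<\infty$ and $\rho>0$ with
$$
\frac\delta m\sum_{1\le k\le\Delta}kp_kM_k(k-1)>1+2\rho.
$$
Let $\Phi_\Delta$ be the part of $\Phi$ coming from degrees at most $\Delta$. Given $\eta>0$, choose $\varepsilon>0$ so that, for large $n$, any set of at most $\varepsilon n+1$ vertices has total degree at most $\eta n$.

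Take $\eta$ small. While $I\le\varepsilon n$, we have $X-1\ge mn/2$, and there are at most $\eta n$ boundary half-edges. A newly told vertex therefore contributes at least $1+\rho$ to $\Phi_\Delta$ in conditional mean.

Let $V(t)$ be the total decrease of $\Phi_\Delta$ caused by hits up to time $t$. While $I\le\varepsilon n$, the process
$$
\Xi=\Phi_\Delta+V-\rho I
$$
has nonnegative drift and bounded jumps, and $\Xi(0)\ge0$. Apply Azuma's inequality to its stopped jump chain. Except with probability $Ce^{-cK}$, its value after $r$ jumps is at least $-\rho r/12$ for every $r\ge K$. The number of jumps lies between $I$ and $2I+1$. Hence $\Xi\ge-\rho I/4$ whenever $K\le I\le\varepsilon n$.

For $J\le\varepsilon n$, let $N_J$ count the hits on vertices of degree at most $\Delta$ during the first $J$ tellings. Given the past and $k_j$, the contribution of the $j$th telling is hypergeometric with mean at most $2\Delta Jk_j/(mn)$. These means sum to at most $2\Delta\eta J/m$.

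A hypergeometric variable $N$ satisfies $\mathbb Ee^N\le e^{2\mathbb EN}$, by comparison with the binomial [8]. The resulting exponential supermartingale gives
$$
\mathbb P\Big(N_J>\frac{\rho J}{4\Delta}\Big)\le\exp\Big(-\frac{\rho J}{4\Delta}+\frac{4\Delta\eta J}m\Big)\le e^{-cJ}
$$
if $\eta$ is small enough. Each hit costs at most $\Delta$. Summing over $J\ge K$, we obtain $V\le\rho I/4$ throughout the required range, except with probability $Ce^{-cK}$. On both good events, $A\ge\Phi_\Delta\ge\rho I/2$.

On $\mathbb T$, reveal each degree when its vertex is told. There are no hits, so $\Phi_\Delta-\rho I$ is a submartingale along the jump chain, with bounded increments. If $\pi=0$, the same Azuma bound shows that the number of jumps has finite mean. Optional stopping then gives $0\le-\rho\,\mathbb EI(\infty)<0$, a contradiction. ∎

## 5. Proof of Theorem 2 and Corollary 3

### 5.1 The case $R_0\le1$

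Fix $0<b<b'<a<1$, and let $\sigma$ be the first time that $\theta_n\le a$. If $\sigma<\infty$, then $\theta_n(\sigma)=a+o(1)$. Also, $A(\sigma)$ is at most the total degree of the informed vertices, which is $nm(1-ag(a))+o_P(n)$.

By (7), Lemma 6 applies, and its constant does not depend on $a$. Letting $a\uparrow1$ gives $\mathbb P(\theta_n(\infty)<b)\to0$. Since $b<1$ is arbitrary, $Z_n/n\to0$ in probability.

### 5.2 The outbreak probability

From now on $R_0>1$. Under (1), the configuration model converges locally in probability to $\mathbb T$ [9, Chapter 4]. That is, the empirical law of balls of each fixed radius converges in probability to the corresponding law in $\mathbb T$.

The probability of $\{I(\infty)\ge K\}$, given the graph and the initial spreader, depends only on the ball of radius $K+1$. Its limit as $n\to\infty$ is therefore the corresponding probability on $\mathbb T$, which tends to $\pi$ as $K\to\infty$.

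Take $\varepsilon$ from Lemma 7, fix $a\in(0,1)$ with $1-G(a)<\varepsilon$, and put
$$
\sigma_n=\inf\{t:\theta_n(t)\le a\}.
$$
Since $A=0$ when the rumour ends, Lemma 7 gives $\mathbb P(K\le I(\infty)\le\varepsilon n)\le Ce^{-cK}$. Hence $\mathbb P(\sigma_n<\infty)\to\pi$, and $Z_n\mathbf 1\{\sigma_n=\infty\}$ is tight.

We now condition on $\sigma_n<\infty$. Because $\pi>0$, estimates that hold with high probability remain valid under this conditioning.

### 5.3 Every limit trajectory is a wave

Write $(\nabla Y)_{k,i}=(i+1)Y_{k,i+1}-iY_{k,i}$. For fixed $0\le i<k$ and $b>0$, uniformly over $t\ge0$ with $\theta_n(t)\ge b$,
$$
\begin{aligned}
Y_{k,i}(t)={}&\int_0^t\big[(\nabla Y)_{k,i}-(\gamma(k-i)+\mu)Y_{k,i}\big]ds+\int_0^t(\nabla Y)_{k,i}(s-)\,d\Gamma(s)\\
&+n\delta kp_k\binom{k-1}i\int_{\theta_n(t)}^1g(x)^i(x-g(x))^{k-1-i}dx+o_P(n).
\end{aligned}\tag{11}
$$
To prove this, work with the unconditioned process and compensate each of the three kinds of change.

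- Tellings and stiflings of existing spreaders give the first integral.
- Given $k_j$, two specified boundary half-edges are both hit with probability $O(k_j^2/n^2)$. The mean effect of the hits at the $j$th telling is thus $(\nabla Y)_{k,i}$ times the jump of $\Gamma$, plus $O(k_j^2/n)$. These errors sum to $o(n)$.
- New spreaders give the last integral, by Lemma 5 and the binomial approximation used in Lemma 6.

The associated martingales have variance $O(n+\sum_vd_v^2)=o(n^2)$ over all time. Doob's inequality proves (11). In the same way,
$$
I(t)=\int_0^tA(s)\,ds+o_P(n)\quad\text{uniformly in }t\ge0. \tag{12}
$$

Shift time by $\sigma_n$. On compact time intervals, the increment forms of (11) and (12) remain valid even if the original time is negative, since $A(0)=o(n)$.

As $A=O(n)$, equation (12) shows that $\theta_n(\sigma_n+\cdot)$ is tight for locally uniform convergence, with continuous limits. Let $\theta$ be a subsequential limit, so that $\theta(0)=a$. The bound $A\le X$ and Lemma 5 show that $\theta$ is locally Lipschitz wherever it is positive, with $0\le-\theta'\le\theta$. Hence $\theta$ is positive everywhere. The bound $W\le X$ gives $\varphi:=g\circ\theta\le\theta$. Put $w=-\theta'$.

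By (11) and Lemma 5, the shifted processes $Y_{k,i}/n$ are also tight with continuous limits. Pass to a joint subsequential limit $(\theta,(y_{k,i}))$. By uniform integrability, $A/n$ converges locally uniformly to $\mathcal A=\sum_{k,i}iy_{k,i}$. Equation (12) gives
$$
m\varphi w=\mathcal A\quad\text{almost everywhere}. \tag{13}
$$
Lemma 7 gives $(1-G(\theta))'=\mathcal A\ge c(1-G(\theta))$ on $(-\infty,0]$. Therefore $\theta(-\infty)=1$, and all $y_{k,i}$ vanish at $-\infty$.

The integrators $\Gamma$ are nondecreasing and converge locally uniformly to the locally absolutely continuous function $-\log\varphi$. We may therefore pass to the limit in (11):
$$
y_{k,i}'=\Big(1-\frac{\varphi'}\varphi\Big)(\nabla y)_{k,i}-(\gamma(k-i)+\mu)y_{k,i}+\delta kp_kw\binom{k-1}i\varphi^i(\theta-\varphi)^{k-1-i}. \tag{14}
$$

For each $k$, these are the forward equations, with immigration, of the following finite chain.

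> **The tagged spreader.** A spreader of degree $k$ is born at time $s$. Its parent edge is closed. Each of its other $k-1$ edges is independently open with probability $\varphi(s)/\theta(s)$. An open edge closes by a telling at rate $1$, and by a hit at rate $-\varphi'/\varphi$. The spreader dies at rate $\mu$ plus $\gamma$ times the number of closed edges.

Ignoring death, a non-parent edge is open at time $t$ with probability $J/\theta(s)$, where $J=\varphi(t)e^{-(t-s)}$. By (4), the mean of $\exp(-\gamma\cdot\text{its time spent closed})$ is $H/\theta(s)$, where $H=H(s,t)$. So the spreader is alive with $i$ open edges at time $t$ with probability
$$
P_{k,i}(s,t)=\theta(s)^{1-k}e^{-(\gamma+\mu)(t-s)}\binom{k-1}iJ^i(H-J)^{k-1-i}.
$$
Apply variation of constants to (14) from a time $t_0$, and let $t_0\to-\infty$. The solution operator is substochastic, so the initial term vanishes. We obtain
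$$
y_{k,i}(t)=\delta\int_{-\infty}^tkp_k\theta(s)^{k-1}w(s)P_{k,i}(s,t)\,ds. \tag{15}
$$
Multiplying by $i$ and summing gives
$$
\mathcal A(t)=m\varphi(t)\,\delta\int_{-\infty}^tw(s)e^{-\beta(t-s)}g'(H(s,t))\,ds .
$$
Together with (13), this is (3).

Thus $\theta$ is a wave, which completes the proof of Theorem 1. By uniqueness it is the deterministic wave with $\theta(0)=a$. Hence the shifted processes $\theta_n$ and $A/n$ converge in probability, locally uniformly, along the full sequence.

### 5.4 The final size

By (8), choose $a'\in(\theta_\infty,1)$ with $R(a')<1$. Fix $b\in(0,\theta_\infty)$ and $\eta>0$. Since $\int\mathcal A\le1$, there is a time $T>0$ with $\theta_\infty<\theta(T)<a'$ and $\mathcal A(T)<\eta$.

Apply Lemma 6 to the unconditioned process at time $\sigma_n+T$, with levels $b<\theta_\infty<a'$. Letting $\eta\downarrow0$ gives
$$
\mathbb P(\sigma_n<\infty,\ \theta_n(\infty)<b)\to0 .
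$$
Also $\theta_n(\infty)\le\theta_n(\sigma_n+T)$ for every $T$. So $\theta_n(\infty)\to\theta_\infty$ in probability, given $\sigma_n<\infty$. By monotonicity, the convergence of $S(\sigma_n+\cdot)/n$ is uniform on $\mathbb R$. The events $\{\sigma_n<\infty\}$ and $\{Z_n>zn/2\}$ differ with probability $o(1)$. This proves Theorem 2 for the configuration model.

If $\sum d_v^2=O(n)$, the probability that the multigraph is simple is bounded away from zero [10]. Conditioning on simplicity gives the uniform simple graph. It preserves all the convergences in probability above, including local convergence, and it changes the bound in Lemma 7 only by a constant factor.

Finally, $G(n,m/n)$ is uniform given its degrees, and its degrees satisfy these hypotheses in probability. ∎

### 5.5 Proof of Corollary 3

Rescaling time replaces $(\gamma,\mu)$ by $(\gamma/\lambda,\mu/\lambda)$. For fixed $\lambda$, the $l$th factor in (2) lies between $1-Cl/k$ and $1-cl/k$, for some constants $c,C>0$. The product of the first $r$ factors thus lies between $1-Cr^2/k$ and $e^{-cr^2/(2k)}$.

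It follows that $M_k(k-1)\asymp\sqrt k$. So $R_0=\infty$ exactly when $\sum k^{3/2}p_k=\infty$. Otherwise $R_0\to0$ as $\lambda\downarrow0$, by dominated convergence. Apply Theorem 2. ∎

The positive threshold is not an artefact of loops or multiple edges. If $R_0<1$, then $\Phi+(1-R_0)I$ is a nonnegative martingale along the jump chain on $\mathbb T$, so the rumour dies out there. Hence $Z_n$ is tight on every graph sequence with local limit $\mathbb T$.

## 6. Proof of Theorem 4(a)

Take the classical parameters. We may assume $R_0>1$. By Theorem 1, $\theta_\infty\ge1/2$. Put
$$
L=-\log\theta_\infty,\qquad q=\frac{1-\theta_\infty^2}{2L}=\theta_\infty\frac{\sinh L}L\ge\theta_\infty,\qquad \Psi=\frac{mL}z .
$$

### 6.1 Counting calls

Choose the degree and birth time $(k,s)$ of a tagged spreader with density $kp_k\theta(s)^{k-1}w(s)/z$. Expectations in this section refer to this spreader. Its degree has law $p_k(1-\theta_\infty^k)/z$. With $y=kL$ and $\psi(y)=y/(1-e^{-y})$, this gives
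$$
\mathbb E\psi(y)=\Psi,\qquad \mathbb E\frac1{1-e^{-y}}\le\frac1z. \tag{16}
$$

With the classical parameters, we may think of the spreader as *calling* along each edge at rate $1$. A call along an open edge is a telling, and a call along a closed edge kills the spreader. If it makes $\nu$ tellings, it makes $\nu+1$ calls. By (13) and (15), $z\,\mathbb E\nu=\int\mathcal A=z$. Thus
$$
\mathbb E\nu=1. \tag{17}
$$

A call is *fresh* if its edge is neither the parent edge nor one along which this spreader has already called. If an $l$th call is made, it is not fresh with conditional probability $l/k$. The mean number of non-fresh calls is therefore $\mathbb E[f/k]$, where
$$
f=f(\nu)=\tfrac12(\nu+1)(\nu+2).
$$

Given $(k,s)$, the probability of being alive at time $t$ with a specified non-parent edge still uncalled is $e^{-2(t-s)}(H(s,t)/\theta(s))^{k-2}$. Consequently
$$
z\,\mathbb E[\#\text{fresh calls}]=m\int_{\mathbb R}\int_{-\infty}^t\theta(s)w(s)e^{-2(t-s)}g'(H(s,t))\,ds\,dt .
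$$
Using $\theta(t)\le\theta(s)\le1$ and (3), we get
$$
\tfrac m2(1-\theta_\infty^2)\le z\,\mathbb E[\#\text{fresh calls}]\le m(1-\theta_\infty). \tag{18}
$$
The mean total number of calls is $2$. Writing $F=\mathbb E[f/y]$, we conclude that
$$
q\Psi+LF\le2. \tag{19}
$$

Finally, given $(k,s)$, the first call is a telling with probability at most $\frac{k-1}k\,\varphi(s)/\theta(s)$. Hence
$$
\mathbb E[y\,\mathbf 1_{\nu\ge1}]\le\frac{mL}z\int w\,g'(\theta)g(\theta)\le\frac\Psi2. \tag{20}
$$

### 6.2 A large final size forces nearly constant degrees

Suppose for a contradiction that $z\ge z_*$. Put
$$
y_*=2z_*=1.59362\ldots,\qquad \omega=y-y_*,\qquad \kappa=0.74.
$$
Since $e^{-y_*}=1-z_*$, direct calculation gives
$$
\psi(y)-2+z_*(e^{y_*}-2)\Big(\frac1{1-e^{-y}}-\frac1{z_*}\Big)=\frac{e^{-\omega}-1+\omega}{1-e^{-y}}. \tag{21}
$$
We claim that the right side is at least $\kappa\omega^2/y$. With $\chi(\omega)=(e^{-\omega}-1+\omega)/\omega^2$, the claim is that $\psi(y)\chi(\omega)\ge\kappa$. The function $\psi$ is convex, with $\psi(y_*)=2$ and $\psi'(y_*)=(2z_*-1)/z_*>\kappa$.

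- For $\omega\ge0$, we have $\psi(y)\ge2+\kappa\omega$ and $\chi(\omega)\ge1/(2+\omega)$. The product is at least $\kappa$.
- For $\omega<0$, the product is at least $(1+y/2)\big(1/2+(y_*-y)/6\big)$. This is concave in $y$ and exceeds $0.76$ at both $y=0$ and $y=y_*$.

This proves the claim. Define $D$ by $\Psi=2+\kappa D$. Taking expectations in (21) and using (16) gives the first inequality below, and in particular $D\ge0$. The tangent bound $\psi(y)\ge2+\psi'(y_*)\omega$ then gives the second:
$$
\mathbb E[\omega^2/y]\le D,\qquad \mathbb E\omega\le D. \tag{22}
$$
Since $f\ge(1+\nu/\sqrt2)^2$, the Cauchy–Schwarz inequality and (17) give
$$
F\ge\frac{(\mathbb E\sqrt f)^2}{\mathbb Ey}\ge\frac{2.91}{y_*+D}. \tag{23}
$$

### 6.3 The contradiction

We show that $Q:=q(2+\kappa D)+LF>2$, contradicting (19).

**Case 1: $1/2\le\theta_\infty\le0.7$.** By (23) and the arithmetic–geometric mean inequality,
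$$
Q\ge q(2-\kappa y_*)+2\sqrt{2.91\,\kappa qL}\ge0.82\,\theta_\infty+2.07\sqrt{1-\theta_\infty^2}.
$$
The last expression is concave in $\theta_\infty$ and exceeds $2.05$ at both endpoints.

**Case 2: $\theta_\infty\ge0.7$ and $L\ge0.15$.** Here $L<0.36$. By (23) and convexity, $F\ge1.826-1.15D$. The coefficient of $D$ in the resulting bound on $Q$ is positive, since $\kappa q\ge0.518>1.15L$. Using $q\ge1-L+\frac23L^2-\frac13L^3$, we get
$$
Q-2\ge L\big(-0.174+\tfrac43L-\tfrac23L^2\big)\ge0.011L>0.
$$

**Case 3: $L\le0.15$.** Let $\bar f=\min(f,6)$. By the arithmetic–geometric mean inequality,
$$
\frac{y_*f}y\ge2\sqrt{f\bar f}-\frac{\bar fy}{y_*}\ge3\nu+\mathbf 1_{\nu=0}-\frac{\bar f\omega}{y_*}.
$$
The second step is an equality for $\nu\le2$. For $\nu\ge2$ it is equivalent to $12(\nu+1)\ge9(\nu+2)$.

Multiply by $y_*$ and take expectations, using (17):
$$
y_*^2F\ge4y_*-\mathbb E[y\mathbf 1_{\nu\ge1}]-\mathbb E\big[(\bar f-\mathbf 1_{\nu\ge1})\omega\big].
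$$
Since $\bar f-\mathbf 1_{\nu\ge1}\in\{1,2,5\}$,
$$
(\bar f-\mathbf 1_{\nu\ge1})\omega\le3\omega+2|\omega|\le3\omega+\frac y6+\frac{6\omega^2}y .
$$
Now (20) and (22) give $y_*^2F\ge\frac{23}6y_*-1-9.54D$, so $F\ge2.01-3.8D$. As $q\ge1-L\ge0.85$,
$$
Q\ge2+0.01L+(0.85\kappa-3.8L)D>2 .
$$

The three cases are exhaustive, so $z<z_*$.

### 6.4 Sharpness

For regular or Poisson degrees, $R_0>1$ when $m$ is large, and $m(1-\theta_\infty)\le-\log(1-z)$.

A non-fresh call kills the spreader, so there is at most one. For every integer $K\ge1$, the mean number of such calls is thus at most
$$
\mathbb P(\nu>K)+f(K)\,\mathbb E\frac1k\le\frac1K+f(K)\sum_k\frac{2p_k}{k+1}.
$$
Here we used that the tagged degree has the law $(p_k)$ reweighted by an increasing function. Letting $m\to\infty$ and then $K\to\infty$, the bound tends to $0$.

By (18), $-\log(1-z)/z\ge2-o(1)$. The left side is strictly increasing in $z$ and equals $2$ at $z_*$. Since $z<z_*$, it follows that $z\to z_*$. ∎

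## 7. Proof of Theorem 4(b)

Fix $\varepsilon\in(0,1)$. Give the vertices independent exponential thresholds $E_v$ of rate $1$, as in [22]. An ignorant $v$ becomes informed when the total time its neighbours have spent as spreaders reaches $E_v$.

Let $\ell_u$ be the total time that $u$ spends as a spreader, and put $\Lambda_v=\sum_{u\sim v}\ell_u$. Apart from the initial spreader, every vertex with $E_v>\Lambda_v$ stays ignorant.

With the classical parameters, the telling and stifling rates of a spreader $u$ sum to $d_u$. In all, $Z_n-1$ vertices are told and $Z_n$ are stifled. Hence $2Z_n-1-\sum_ud_u\ell_u$ is the terminal value of a martingale with at most $2n$ jumps, each of size at most $2$. With high probability, therefore,
$$
\sum_v\Lambda_v=\sum_ud_u\ell_u\le2Z_n+\varepsilon n\le3n. \tag{24}
$$

The vector $\Lambda$ depends on the thresholds. We handle this by approximating all its possible values by a small deterministic family. The sampling argument is a version of Maurey's empirical method; see [3].

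Choose $\eta=\eta(\varepsilon)>0$ so small that
$$
\mathcal N=\Big\{N\in\mathbb Z_{\ge0}^n:\sum_uN_u\le9\eta n\Big\}
$$
has at most $e^{\varepsilon^2n}$ elements. For $N\in\mathcal N$, put $\Lambda^N_v=\sum_{u\sim v}N_u/(\eta d_u)$. By Hoeffding's inequality [8] and a union bound, with probability at least $1-e^{-\varepsilon^2n}$,
$$
\#\{v:E_v>\Lambda_v^N+\varepsilon\}\ge\sum_ve^{-\Lambda^N_v-\varepsilon}-\varepsilon n\quad\text{for all }N\in\mathcal N. \tag{25}
$$

Now fix any vector $\ell\ge0$ with $\sum_ud_u\ell_u\le3n$. Let the $N_u$ be independent Poisson variables with means $\eta d_u\ell_u$, and define $\Lambda^N$ by the same formula. Then
$$
\mathbb E\sum_uN_u\le3\eta n,\qquad \mathbb E\sum_v(\Lambda_v^N-\Lambda_v)^2=\frac1\eta\sum_u\ell_u\le\frac{3n}{\eta d_{\min}} .
$$
By Markov's inequality, some $N\in\mathcal N$ satisfies $\sum_v(\Lambda^N_v-\Lambda_v)^2\le9n/(\eta d_{\min})$. Once $d_{\min}\ge9/(\eta\varepsilon^3)$, this $N$ has $|\Lambda_v^N-\Lambda_v|\le\varepsilon$ for all but at most $\varepsilon n$ vertices.

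On the events (24) and (25), apply this to the actual vector $\ell$. Using Jensen's inequality, we obtain
$$
n-Z_n+1\ge\#\{v:E_v>\Lambda_v\}\ge\sum_ve^{-\Lambda_v}-5\varepsilon n\ge ne^{-2Z_n/n}-6\varepsilon n .
$$
Since $\varepsilon$ is arbitrary, $1-Z_n/n\ge e^{-2Z_n/n}-o_P(1)$. The continuous function $1-x-e^{-2x}$ is negative on $(z_*,1]$, and the theorem follows. ∎
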